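\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\HN}{\mathrm{H}_{N}}
\newcommand{\pN}{\mathrm{p}_{N}}
\newcommand{\Fm}{F_{\max}}

\begin{document}

\title{An Elementary Derivation of the Pressure of the\\
Strong Coupling BCS--Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variational formula of Bru and de Siqueira Pedra for the pressure of the
strong coupling BCS--Hubbard Hamiltonian is derived, for all values of the
parameters, from Jensen's inequality and permutation symmetry. We average the
real part of the pair field over about $\sqrt{N}$ sites and its imaginary part
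over as many other sites. The two averages commute and act as a classical order
parameter on the rest of the lattice. A single use of the Bogoliubov inequality
then gives the difficult bound, with an explicit error of order $N^{-1/2}$ that
does not depend on the temperature. The argument adapts a splitting device of
L\'{e}vy-Leblond. It also yields the infinite volume correlation functions
away from critical points.\\[1.3ex]
{\small \textit{Keywords:} Superconductivity -- BCS--Hubbard model --
Approximating Hamiltonian -- Bogoliubov inequality -- Gibbs states}
\end{abstract}

\section{Introduction}

Ever since the work of Bardeen, Cooper and Schrieffer in 1957, the
thermodynamics of superconductors has been computed by replacing the space
average of the Cooper pair field with a complex number. For an attractive
interaction this substitution immediately bounds the pressure from below. The
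matching upper bound is harder, because the averaged field commutes neither
with its adjoint nor with the Hamiltonian. One cannot simply split the
partition function according to its values, as one does with the magnetization
in the Curie--Weiss model.

We consider this problem for the strong coupling BCS--Hubbard model studied by
Bru and de Siqueira Pedra \cite{BP}. Let $\Lambda_N\subset\mathbb{Z}^d$ be a
box with $N$ sites, let $a_{x,s}$ be the annihilation operator of an electron
at $x$ with spin $s\in\{\uparrow,\downarrow\}$, and let
$n_{x,s}:=a_{x,s}^{\ast}a_{x,s}$. For $\mu,\lambda,h\in\mathbb{R}$ and
$\gamma>0$ the Hamiltonian is
\begin{equation}
\HN:=\sum_{x\in\Lambda_N}\varepsilon_x
-\frac{\gamma}{N}\sum_{x,y\in\Lambda_N}b_x^{\ast}b_y,
\label{H}
\end{equation}
where $b_x:=a_{x,\downarrow}a_{x,\uparrow}$ and
\begin{equation*}
\varepsilon_x:=-\mu(n_{x,\uparrow}+n_{x,\downarrow})
-h(n_{x,\uparrow}-n_{x,\downarrow})+2\lambda n_{x,\uparrow}n_{x,\downarrow}.
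\end{equation*}
Given an inverse temperature $\beta>0$ and a self--adjoint matrix $X$, we write
\begin{equation*}
P^{X}:=\frac{1}{\beta}\ln\Tr\left(e^{-\beta X}\right),\qquad
\omega^{X}(\,\cdot\,):=
\frac{\Tr\left(\,\cdot\;e^{-\beta X}\right)}{\Tr\left(e^{-\beta X}\right)}.
\end{equation*}
The pressure and the Gibbs state of the model are $\pN:=N^{-1}P^{\HN}$ and
$\omega_N:=\omega^{\HN}$. The main theorem of \cite{BP}, Theorem 2.1 there,
expresses the limit of $\pN$ as a supremum over one real variable. The phase
diagrams of that paper are drawn from this formula.

The upper bound is proven in \cite[Section 6.1]{BP} through eight lemmata,
along the lines of Petz, Raggio and Verbeure \cite{PRV}. One passes to states
of the infinite system, establishes the semicontinuity and affinity of the
relative entropy density, and reduces the problem to extremal permutation
invariant states. These are identified by a fermionic version of St{\o}rmer's
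theorem \cite{Stormer}.

Several other routes to formulas of this kind are known. As pointed out in
\cite[Remark 2.2]{BP}, the limit of $\pN$ already follows from the
approximating Hamiltonian method of Bogoliubov Jr.\ \cite{Bog}. There one adds
sources, bounds the fluctuations of the pair field by second derivatives of the
pressure and by commutators, and finally removes the sources, see also
\cite{BT}. Tindemans and Capel \cite{TC} use the Trotter formula and Gaussian
integrals. The quasi--spin approach \cite{Thirring,CLR} decomposes the Hilbert
space into irreducible representations of $SU(2)$, estimates their
multiplicities and applies Laplace's method. In quantum information theory one
measures a few sites and controls the conditional states by entropy
inequalities \cite{BH,BCGW}. Recently, Hainzl and Panza \cite{HP} gave a simple
derivation of the ground state energy of the reduced BCS model. They localize
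the real and imaginary parts of the pair field and estimate the resulting
commutators.

Our aim is to avoid all of these tools. The starting point is that the real and
imaginary parts of the pair field commute \emph{exactly} when they are averaged
over disjoint sets of sites, while a permutation invariant state cannot tell
which sites were chosen. This leads to the following results:

\begin{itemize}
\item The pressure formula of \cite{BP}, for all parameters, follows from the
Bogoliubov inequality, the trace of one block diagonal matrix and the
evaluation of two expectation values.

\item The finite volume error is at most $DN^{-1/2}$, with an explicit constant
$D$ independent of $\beta$.

\item The same comparison shows that $\omega_N$ is locally close to a mixture
of product states. It determines all limiting correlation functions whenever
the modulus of the order parameter is unique.
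\end{itemize}

The closest earlier idea is due to L\'{e}vy-Leblond \cite{LL}. He used the
symmetry of the wave function to divide identical particles artificially into
two groups, one of which attracts the other. The device was taken up by Lieb
and Yau \cite{LY}. In the form given by Lewin \cite[Section 3]{Lewin}, see also
\cite[Lemma 2.7]{Rougerie}, one group is classical, and the attraction is
rewritten as an attraction between the groups plus a repulsion inside the
classical group. We borrow this rewriting. Those arguments concern ground state
energies and interactions that are multiplication operators. What is added here
is a separate group for each of the two non--commuting components of the field,
and the use of the Bogoliubov inequality, with small groups, to reach positive
temperatures. Reading a mean field from a small sample of sites is also in the
spirit of \cite{BH,BCGW}.

Section \ref{sec pressure} states the pressure formula and proves its easy
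half. Section \ref{sec correlations} gives the consequences for Gibbs states,
and Section \ref{sec remarks} contains some remarks. The remaining proofs are
in Section \ref{sec proofs}, and Section \ref{sec appendix} is an appendix on
the Bogoliubov inequality. For the pressure, only Sections \ref{sec pressure},
\ref{sec main proof} and \ref{sec appendix} are needed, and they rely on no
result from the literature.

\section{Grand--canonical pressure\label{sec pressure}}

Order the sites of $\Lambda_N$. The ordered products containing one of the
factors $1$, $a_{x,\uparrow}^{\ast}$, $a_{x,\downarrow}^{\ast}$, $b_x^{\ast}$
for each $x$, applied to the vacuum, form an orthonormal basis of the Fock
space. This identifies it with $(\mathbb{C}^4)^{\otimes N}$, where each factor
has the basis $|0\rangle$, $|{\uparrow}\rangle$, $|{\downarrow}\rangle$,
$|2\rangle$. An even polynomial in the fermion operators at $x$ commutes with
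the fermion operators at all other sites, so it acts on the factor $x$ alone.
In particular, on this factor,
\begin{equation}
b_x=|0\rangle\langle 2|,\qquad
\varepsilon_x=\mathrm{diag}\,(0,\,-\mu-h,\,-\mu+h,\,2\lambda-2\mu).
\label{matrices}
\end{equation}
Hence $\HN$ and $\omega_N$ are invariant under permutations of the tensor
factors. We set
\begin{equation*}
E:=\Vert\varepsilon_x\Vert=\max\{|\mu|+|h|,\,2|\lambda-\mu|\},\qquad
D:=4E+3\gamma.
\end{equation*}

Both bounds on the pressure come from the Bogoliubov inequality
\begin{equation}
P^{X}\leq P^{Y}+\omega^{X}(Y-X),
\label{Bogoliubov}
\end{equation}
valid for all self--adjoint matrices $X,Y$ of the same size. It amounts to two
applications of Jensen's inequality, see Section \ref{sec appendix}.

The lower bound is the standard one \cite{Bog,BP}. For $c\in\mathbb{C}$,
consider the approximating Hamiltonian
\begin{equation*}
H_N(c):=\sum_{x\in\Lambda_N}
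\left\{\varepsilon_x-\gamma(c\,b_x^{\ast}+\bar{c}\,b_x)\right\}.
\end{equation*}
Its summands act on different tensor factors, so $p(c):=N^{-1}P^{H_N(c)}$ does
not depend on $N$. By (\ref{matrices}), each summand has the eigenvalues
\begin{equation*}
-\mu\pm h\quad\text{and}\quad\lambda-\mu\pm g_{|c|^2},\qquad\text{where}\quad
g_r:=\{(\mu-\lambda)^2+\gamma^2r\}^{1/2}.
\end{equation*}
Therefore
\begin{equation}
F(c):=-\gamma|c|^2+p(c)=\beta^{-1}\ln2+\mu+f(|c|^2),
\label{F}
\end{equation}
with
\begin{equation*}
f(r):=-\gamma r+\frac{1}{\beta}
\ln\left\{\cosh(\beta h)+e^{-\lambda\beta}\cosh(\beta g_r)\right\}.
\end{equation*}
The function $f$ is continuous and $f(r)=-\gamma r+\mathcal{O}(\sqrt{r})$ as
$r\to\infty$. So $\Fm:=\sup_{c\in\mathbb{C}}F(c)$ is finite. Now take
$X=H_N(c)+\gamma N|c|^2$ and $Y=\HN$ in (\ref{Bogoliubov}). Since
\begin{equation*}
X-Y=\frac{\gamma}{N}\Big(\sum_{x\in\Lambda_N}b_x-Nc\Big)^{\ast}
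\Big(\sum_{x\in\Lambda_N}b_x-Nc\Big)\geq0,
\end{equation*}
we get $F(c)\leq\pN$ for every $c$, that is,
\begin{equation}
\Fm\leq\pN.
\label{lower}
\end{equation}

For the upper bound we exchange the roles of $X$ and $Y$ and replace the number
$c$ by a normal operator supported on a few sites. This is done in Section
\ref{sec main proof} and gives the following result.

\begin{theorem}[Pressure with a finite volume error bound]
\label{main}\mbox{ }\newline
Let $\beta,\gamma>0$ and $\mu,\lambda,h\in\mathbb{R}$. Then, for all $N\geq5$,
\begin{equation}
0\leq\pN-\Fm\leq\frac{D}{\sqrt{N}}.
\label{rate}
\end{equation}
In particular, the pressure converges and
\begin{equation}
\lim_{N\to\infty}\pN=\sup_{c\in\mathbb{C}}\left\{-\gamma|c|^2+p(c)\right\}
=\beta^{-1}\ln2+\mu+\sup_{r\geq0}f(r)<\infty.
\label{limit}
\end{equation}
\end{theorem}

\begin{remark}
Equation (\ref{limit}) is the full statement of \cite[Theorem 2.1]{BP}.
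Critical points are included, since nothing is assumed about the maximizers
of $f$.
\end{remark}

\section{Correlation functions at fixed chemical potential
\label{sec correlations}}

One reason for working with states in \cite{BP} is that this gives all
correlation functions and not only the pressure. Our argument gives them too.
Let $\sigma_c$ be the Gibbs state of $H_N(c)$. It is a product state, and its
value on a fixed local observable does not depend on $N$.

\begin{theorem}[Approximation by mixtures of product states]
\label{states}\mbox{ }\newline
Let $\beta,\gamma>0$, $\mu,\lambda,h\in\mathbb{R}$ and $N\geq16$. There is a
probability measure $\nu_N$ on the disc $\{|c|\leq1\}$ with the following
properties.\newline
(i) It is concentrated on approximate maximizers of $F$:
\begin{equation*}
\int\left(\Fm-F(c)\right)\mathrm{d}\nu_N(c)\leq\frac{2D}{\sqrt{N}}.
\end{equation*}
(ii) If $A$ is a self--adjoint polynomial in the fermion operators at $m$ sites
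of $\Lambda_N$, with $1\leq m\leq N/2$ and $\Vert A\Vert\leq1$, then
\begin{equation*}
\Big|\omega_N(A)-\int\sigma_c(A)\,\mathrm{d}\nu_N(c)\Big|^2
\leq\frac{8\beta Dm}{\sqrt{N}}.
\end{equation*}
\end{theorem}

Together with gauge invariance, this recovers \cite[Theorem 6.15 (i)]{BP}:

\begin{corollary}[Limit of the Gibbs states]
\label{cor}\mbox{ }\newline
If $f$ has a unique maximizer $\mathrm{r}_\beta\geq0$, then every local
observable $A$ satisfies
\begin{equation*}
\lim_{N\to\infty}\omega_N(A)=\frac{1}{2\pi}\int_0^{2\pi}
\sigma_{\sqrt{\mathrm{r}_\beta}\,e^{i\phi}}(A)\,\mathrm{d}\phi.
\end{equation*}
\end{corollary}

Both statements are proven in Section \ref{sec states proof}.

\section{Concluding remarks\label{sec remarks}}

\noindent\textbf{1.} The error in (\ref{rate}) has two origins. If each
component of the order parameter is read from $k$ sites, then giving up these
sites costs a free energy of order $k$. The diagonal terms in the squares of
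the two averages cost an energy of order $N/k$. This explains the choice
$k\simeq\sqrt{N}$. We do not claim that the resulting rate is optimal.
\medskip

\noindent\textbf{2.} The proof never has to show that the pair field has small
fluctuations around some complex number. In the superconducting phase this
would be false for the gauge invariant state $\omega_N$, which is why the
approximating Hamiltonian method introduces sources. An order parameter read
from the system itself follows the phase of the condensate, whatever that phase
is.
\medskip

\noindent\textbf{3.} Permutation invariance is essential for the argument as
written. It does not cover Hamiltonians with a kinetic term, in contrast to
\cite{Bog,HP}. We also do not discuss the description of the whole set of
infinite volume equilibrium states given in \cite[Section 6.2]{BP}.

\section{Mathematical foundations\label{sec proofs}}

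\subsection{Upper bound on the pressure: proof of Theorem \ref{main}
\label{sec main proof}}

Write $b_x=u_x+iv_x$ with $u_x$ and $v_x$ self--adjoint. By (\ref{matrices}),
$\Vert u_x\Vert=\Vert v_x\Vert=1/2$. For $c=s+it$ with $s,t\in\mathbb{R}$ one
has
\begin{equation}
c\,b_x^{\ast}+\bar{c}\,b_x=2(su_x+tv_x).
\label{components}
\end{equation}
Let $k:=\lfloor\sqrt{N}\rfloor$. Split $\Lambda_N$ into three disjoint sets
$I$, $J$ and $R$, with $|I|=|J|=k$ and $|R|=M:=N-2k>0$. Define
\begin{equation*}
U:=\frac{1}{k}\sum_{x\in I}u_x,\qquad V:=\frac{1}{k}\sum_{x\in J}v_x,
\end{equation*}
and the comparison Hamiltonian
\begin{equation}
K:=\sum_{x\in R}
\left\{\varepsilon_x-2\gamma(Uu_x+Vv_x)+\gamma(U^2+V^2)\right\}.
\label{K}
\end{equation}
We apply (\ref{Bogoliubov}) with $X=\HN$ and $Y=K$. The next two lemmata bound
the two terms on its right hand side.

\begin{lemma}[Pressure of the comparison Hamiltonian]
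\label{lemma trace}\mbox{ }\newline
One has $P^{K}\leq N\Fm+2kE$.
\end{lemma}

\noindent\textit{Proof:} The operators $U$ and $V$ act on different tensor
factors. So the space of the sites in $I\cup J$, which has dimension $4^{2k}$,
has an orthonormal basis of joint eigenvectors. With respect to this basis, $K$
is a direct sum of $4^{2k}$ operators acting on the sites in $R$. By
(\ref{components}), a block on which $U=s$ and $V=t$ is a copy of
$H_M(c)+\gamma M|c|^2$ with $c=s+it$. Its partition function is
$e^{\beta MF(c)}$. Hence
\begin{equation}
\Tr\left(e^{-\beta K}\right)\leq4^{2k}e^{\beta M\Fm}.
\label{trace}
\end{equation}
The lemma follows because $\varepsilon_x\leq E$ implies
$\beta^{-1}\ln4\leq p(0)+E\leq\Fm+E$.\hfill$\Box$

\begin{lemma}[Energy of the comparison Hamiltonian]
\label{lemma energy}\mbox{ }\newline
One has $\omega_N(K-\HN)\leq(2E+\gamma)k+\gamma N/k$.
\end{lemma}

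\noindent\textit{Proof:} By permutation invariance, the expectations of
$\varepsilon_x$, $u_x^2$, $v_x^2$, $u_xu_y$ and $v_xv_y$ do not depend on the
choice of the sites $x\neq y$. Put
\begin{equation*}
\bar{\varepsilon}:=\omega_N(\varepsilon_x),\qquad
q:=\omega_N(u_xu_y+v_xv_y),
\end{equation*}
so that $|\bar{\varepsilon}|\leq E$ and $|q|\leq1/2$. We have
$b_x^{\ast}b_y+b_y^{\ast}b_x=2(u_xu_y+v_xv_y)$ for $x\neq y$, and
$b_x^{\ast}b_x\leq1$. Thus (\ref{H}) gives
\begin{equation}
\omega_N(\HN)\geq N\bar{\varepsilon}-\gamma(N-1)q-\gamma
\geq N(\bar{\varepsilon}-\gamma q)-2\gamma.
\label{energy H}
\end{equation}
For $x\in R$ we have $\omega_N(Uu_x+Vv_x)=q$, since $x\notin I\cup J$.
Expanding the squares, we also find
\begin{equation*}
\omega_N(U^2+V^2)=\Big(1-\frac{1}{k}\Big)q+\frac{1}{k}\,\omega_N(u_x^2+v_x^2)
\leq q+\frac{1}{k}.
\end{equation*}
Thus (\ref{K}) gives
\begin{equation}
\omega_N(K)\leq M\Big(\bar{\varepsilon}-\gamma q+\frac{\gamma}{k}\Big)
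=(N-2k)(\bar{\varepsilon}-\gamma q)+\frac{\gamma N}{k}-2\gamma.
\label{energy K}
\end{equation}
Subtract (\ref{energy H}) from (\ref{energy K}) and use
$|\bar{\varepsilon}-\gamma q|\leq E+\gamma/2$.\hfill$\Box$
\medskip

Since $\sqrt{N}/2\leq k\leq\sqrt{N}$, the Bogoliubov inequality and the two
lemmata yield
\begin{equation}
\begin{split}
N\pN&\leq P^{K}+\omega_N(K-\HN)\\
&\leq N\Fm+(4E+\gamma)k+\frac{\gamma N}{k}\leq N\Fm+D\sqrt{N}.
\end{split}
\label{upper}
\end{equation}
With (\ref{F}) and (\ref{lower}), this proves Theorem \ref{main}.\hfill$\Box$

\subsection{Gibbs states: proofs of Theorem \ref{states} and Corollary
\ref{cor}\label{sec states proof}}

Only in this subsection do we quote two further inequalities. The
Golden--Thompson inequality \cite{Golden,Thompson} says that
$\Tr(e^{X+Y})\leq\Tr(e^{X}e^{Y})$ for self--adjoint matrices $X,Y$. Hoeffding's
lemma \cite{Hoeffding} says that a random variable $\xi$ with values in
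$[-1,1]$ satisfies $\mathbb{E}\,e^{\tau(\xi-\mathbb{E}\xi)}\leq e^{\tau^2/2}$
for all $\tau\in\mathbb{R}$. We first note that the preceding proof leaves room
for a perturbation of $K$.

\begin{lemma}[Perturbations of the comparison Hamiltonian]
\label{lemma W}\mbox{ }\newline
If $W$ is self--adjoint and $\Tr(e^{-\beta(K-W)})\leq4^{2k}e^{\beta M\Fm}$,
then $\omega_N(W)\leq D\sqrt{N}$.
\end{lemma}

\noindent\textit{Proof:} The hypothesis is (\ref{trace}) for $K-W$, so the
bound of Lemma \ref{lemma trace} holds for $P^{K-W}$. Repeating (\ref{upper})
with $K-W$ in place of $K$ gives $N\pN\leq N\Fm+D\sqrt{N}-\omega_N(W)$. Now use
(\ref{lower}).\hfill$\Box$
\medskip

\noindent\textit{Proof of Theorem \ref{states}:} The operator $C:=U+iV$ is
normal and $\Vert C\Vert\leq1$. Let $\nu_N$ be its distribution in the state
$\omega_N$, defined by $\int\varphi\,\mathrm{d}\nu_N=\omega_N(\varphi(C))$. Note
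that $M\geq N/2$ for $N\geq16$.

(i) Take $W=M(\Fm-F(C))$. Each of the $4^{2k}$ blocks of $K-W$ has the
partition function $e^{\beta M\Fm}$, and Lemma \ref{lemma W} gives the claim.

(ii) Each local parity $\pi_x:=(-1)^{n_{x,\uparrow}+n_{x,\downarrow}}$ commutes
with $\HN$ and $H_N(c)$. Replacing $A$ by $(A+\pi_xA\pi_x)/2$ therefore changes
neither $\omega_N(A)$ nor $\varphi(c):=\sigma_c(A)$, and does not increase the
norm. After doing so at each of the $m$ sites, $A$ is a sum of products of even
one--site operators, and thus acts on $m$ tensor factors only. By permuting the
factors, place copies $A_1,\dots,A_n$ of $A$ on disjoint subsets of $R$, where
$n:=\lfloor M/m\rfloor\geq N/(4m)$. Set
\begin{equation*}
\tau:=\omega_N(A)-\int\varphi\,\mathrm{d}\nu_N,\qquad
W:=\frac{1}{\beta}\sum_{j=1}^{n}
\Big\{\tau\left(A_j-\varphi(C)\right)-\frac{\tau^2}{2}\Big\}.
\end{equation*}
By the Golden--Thompson inequality and the product structure of $\sigma_c$, a
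block of $K-W$ on which $C=c$ has a partition function of at most
\begin{equation*}
e^{\beta MF(c)}\Big\{e^{-\tau^2/2}\,
\sigma_c\big(e^{\tau(A-\varphi(c))}\big)\Big\}^{n}.
\end{equation*}
The expression in braces is at most $1$, by Hoeffding's lemma for the
distribution of $A$ in $\sigma_c$. So Lemma \ref{lemma W} applies. Since
$\omega_N(A_j)=\omega_N(A)$, it gives
$n\tau^2/(2\beta)=\omega_N(W)\leq D\sqrt{N}$, which implies (ii).\hfill$\Box$
\medskip

\noindent\textit{Proof of Corollary \ref{cor}:} By linearity we may assume that
$A$ is self--adjoint with $\Vert A\Vert\leq1$. Let $\mathfrak{N}$ be the
particle number operator and
\begin{equation*}
\tilde{A}:=\frac{1}{2\pi}\int_0^{2\pi}
e^{-i\phi\mathfrak{N}}A\,e^{i\phi\mathfrak{N}}\,\mathrm{d}\phi.
\end{equation*}
This observable is supported on the same sites as $A$. Because $\mathfrak{N}$
commutes with $\HN$ and
$e^{i\phi\mathfrak{N}}H_N(c)e^{-i\phi\mathfrak{N}}=H_N(e^{2i\phi}c)$, we have
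\begin{equation*}
\omega_N(\tilde{A})=\omega_N(A),\qquad
\sigma_c(\tilde{A})=\frac{1}{2\pi}\int_0^{2\pi}
\sigma_{|c|e^{i\phi}}(A)\,\mathrm{d}\phi.
\end{equation*}
The last expression is a continuous function of $|c|$. The function
$\Fm-F\geq0$ is continuous and vanishes only where $|c|^2=\mathrm{r}_\beta$. By
Theorem \ref{states} (i) and compactness of the disc,
$|c|^2\to\mathrm{r}_\beta$ in probability under $\nu_N$. Theorem \ref{states}
(ii), applied to $\tilde{A}$, completes the proof.\hfill$\Box$

\section{Appendix: the Bogoliubov inequality\label{sec appendix}}

We recall the classical proof of (\ref{Bogoliubov}). Let $\{\psi_j\}$ be an
orthonormal basis with $X\psi_j=x_j\psi_j$, and let
$y_j:=\langle\psi_j,Y\psi_j\rangle$. Jensen's inequality for the spectral
measure of $Y$ in $\psi_j$ gives
$\langle\psi_j,e^{-\beta Y}\psi_j\rangle\geq e^{-\beta y_j}$. Using it again for
the probabilities $w_j:=e^{-\beta x_j}/\Tr(e^{-\beta X})$, we obtain
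\begin{equation*}
\frac{\Tr(e^{-\beta Y})}{\Tr(e^{-\beta X})}
\geq\sum_jw_j\,e^{-\beta(y_j-x_j)}
\geq e^{-\beta\sum_jw_j(y_j-x_j)}=e^{-\beta\omega^{X}(Y-X)}.
\end{equation*}
Taking logarithms gives (\ref{Bogoliubov}).

\end{document}
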